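# A short proof of the subgraph count theorem for preferential attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garavaglia and Stegehuis determined the order of the expected number of copies of any fixed ordered graph in the sequential preferential attachment model. We give a short proof directly from the definition of the model. Weighted counts of partial copies satisfy an exact two-term recursion, and solving it takes one elementary summation per vertex of the graph. The proof covers all parameters and all attainable graphs. It also shows that the normalised expectation converges, and identifies the limit.

## 1. The theorem

### The model

Fix an integer $m\ge1$ and a real number $\delta>-m$. Put
$$
\alpha=m+\delta>0,\qquad \theta=2m+\delta,\qquad \gamma=m/\theta\in(0,1).
$$
In terms of the degree exponent $\tau=3+\delta/m$, we have $\gamma=1/(\tau-1)$.

The directed multigraph $G_t$ has vertex set $[t]=\{1,\dots,t\}$. The graph $G_2$ has $m$ edges from $2$ to $1$. For $t\ge2$, we obtain $G_{t+1}$ by adding the vertex $t+1$ and then, one at a time, $m$ edges from it, labelled $1,\dots,m$. Each edge chooses its endpoint $v\in[t]$ with probability proportional to the current *weight* of $v$, which is its total degree plus $\delta$.

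Let $W_v(t)$ be the weight of $v$ in $G_t$. For $t\ge2$,
$$
W_v(t)\ge\alpha,\qquad W_t(t)=\alpha,\qquad T_t:=\sum_{v\le t}W_v(t)=\theta t-2m .
$$

### The statement

Let $H$ be a directed multigraph on $[k]$, with its vertices numbered from oldest to youngest. This numbering is the ordering $\pi$ of [5]. Let $a_i$ and $b_i$ be the in-degree and out-degree of vertex $i$. We assume that $H$ is *attainable*: every edge $j\to i$ has $j>i$, and every $b_i$ is at most $m$. We do not need $H$ to be connected.

Let $N_t(H)$ be the number of subgraphs of $G_t$ that become $H$ when their vertices are renumbered in increasing order. As in [5], parallel edges of $G_t$ are distinguished by their labels. Define
$$
\beta_i=-\gamma a_i-(1-\gamma)b_i,\qquad
\lambda_s=\sum_{i=s+1}^k(1+\beta_i)\quad(0\le s\le k).
$$
Let $\lambda=\max_s\lambda_s$, and let $r$ be the number of indices $s$ attaining this maximum. In the notation of [5], $\lambda=k+B(H,\pi)$ and $r$ is the number of optimisers.

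**Theorem.** *For every $m\ge1$, every $\delta>-m$ and every attainable $H$, there is a constant $C\in(0,\infty)$ such that*
$$
\mathbb E N_t(H)\sim C\,t^{\lambda}(\log t)^{r-1}\qquad(t\to\infty).
$$

Here $\sim$ means that the ratio tends to $1$. The value of $C$ is given in (7).

### Previous work

Bollobás and Riordan [2] computed the probability that a prescribed set of edges is present in their model with $\delta=0$, and used it to count triangles and cycles. Eggemann and Noble [4] extended the method to Móri's model with $\delta>0$. Ryabchenko and Samosvat [6] and Tilga [7] treated general subgraphs in other variants of the model, of Barabási–Albert and Buckley–Osthus type respectively.

For the present model, the order $t^\lambda(\log t)^{r-1}$ is the main theorem of Garavaglia and Stegehuis [5, Theorem 2.2]. Their proof has four parts:

1. the representation of the whole graph by independent Beta variables, due to Berger, Borgs, Chayes and Saberi [1];
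2. a concentration theorem for products of these variables, also from [1];
3. a two-sided estimate for the probability of a copy, uniform in its $k$ positions;
4. an integrability lemma and separate upper and lower bounds for a $k$-fold integral.

Their theorem is written with a limit, but the argument bounds the lower and upper limits. They pursue exact asymptotics only for triangles and leave other graphs open [5, Section 2.1 and Remark 5.1].

The simplest later treatment that I know is the "graphical computation" of Dey and Terlov [3, Section 3]. It also starts from the representation in [1]. It estimates products of Beta moments and then sums out the positions from youngest to oldest, working up to constant factors.

### What is new

The proof in Section 2 uses no result from the literature. It needs no representation theorem, Beta variables, concentration, or estimates uniform in several positions. Upper and lower bounds come from the same calculation. The conclusion is also stronger than the general results of [3, 5], since the limit is shown to exist for every $H$.

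Weighting a partial copy by rising factorials of its degrees is an idea from [2]; see also the proof of [4, Lemma 1]. There it is applied to one copy in a fixed position. We sum over all positions first and add the vertices of $H$ from oldest to youngest, so that everything to be estimated is a function of $t$ alone. The optimisation problem then appears as a running maximum.

## 2. Proof of the theorem

Write $x^{\overline n}=x(x+1)\cdots(x+n-1)$ and $x^{\underline n}=x(x-1)\cdots(x-n+1)$. Empty products equal $1$.

### Step 1. An urn identity

The $m$ edges of a new vertex are $m$ draws from a classical Pólya urn. Each draw picks a colour with probability proportional to its weight, and then adds $1$ to that weight.

**Lemma.** *Start an urn with positive weights $w_v$ of total $T$, and let $w'_v$ be the weights after $m$ draws. Let $E$ be the event that $b$ specified draws among these have specified colours, with colour $v$ specified $g_v$ times. For any integers $f_v\ge0$ with sum $c$,*
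$$
\mathbb E\Big[\mathbf 1_E\prod_v (w'_v)^{\overline{f_v}}\Big]
=\frac{(T+m)^{\overline c}}{T^{\overline{b+c}}}\prod_v w_v^{\overline{f_v+g_v}}. \tag{1}
$$

*Proof.* Multiplying conditional probabilities shows that the first $n$ draws give a prescribed sequence, containing colour $v$ exactly $n_v$ times, with probability $\prod_v w_v^{\overline{n_v}}/T^{\overline n}$. This does not depend on the order of the sequence. So the draws are exchangeable, and the same formula holds for any $n$ specified draws.

After the first $m$ draws, make $c$ more. Let $F$ be the event that these give a fixed sequence containing colour $v$ exactly $f_v$ times. Compute $\mathbb P(E\cap F)$ directly, and also by conditioning on the first $m$ draws:
$$
\frac{\prod_v w_v^{\overline{f_v+g_v}}}{T^{\overline{b+c}}}
=\mathbb P(E\cap F)
=\mathbb E\bigg[\mathbf 1_E\,\frac{\prod_v (w'_v)^{\overline{f_v}}}{(T+m)^{\overline c}}\bigg].\qquad\square
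$$

### Step 2. An exact recursion

Let $H_s$ be the subgraph of $H$ induced on $[s]$. For $i\le s$, let $f_s(i)$ be the number of edges of $H$ that enter $i$ from vertices larger than $s$. Put $c_s=\sum_{i\le s}f_s(i)$. This is the number of edges crossing the cut after $s$, so
$$
c_0=c_k=0,\qquad c_s-c_{s-1}=a_s-b_s. \tag{2}
$$

An *embedding* of $H_s$ in $G_t$ is a strictly increasing map $\varphi:[s]\to[t]$, together with an injective assignment of an edge $\varphi(j)\to\varphi(i)$ of $G_t$ to each edge $j\to i$ of $H_s$. Summing over all embeddings, define
$$
x_s(t)=\mathbb E\sum_{\varphi:\,H_s\hookrightarrow G_t}\ \prod_{i\le s}W_{\varphi(i)}(t)^{\overline{f_s(i)}}\qquad(t\ge2).
$$
These numbers are finite and nonnegative. We have $x_0(t)=1$ and $x_k(t)=\sigma\,\mathbb E N_t(H)$, where $\sigma$ is the product of the factorials of the edge multiplicities of $H$. If $H$ is simple, then $\sigma=1$.

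We claim that, for $1\le s\le k$ and $t\ge2$,
$$
x_s(t+1)=p_s(t)\,x_s(t)+q_s(t)\,x_{s-1}(t), \tag{3}
$$
where
$$
p_s(t)=\frac{(T_t+m)^{\overline{c_s}}}{T_t^{\overline{c_s}}},\qquad
q_s(t)=m^{\underline{b_s}}\,\alpha^{\overline{a_s}}\,
\frac{(T_t+m)^{\overline{c_{s-1}-b_s}}}{T_t^{\overline{c_{s-1}}}}.
$$
To see this, condition on $G_t$ and split the embeddings of $H_s$ in $G_{t+1}$ into two classes.

*Embeddings that avoid $t+1$.* These are the embeddings of $H_s$ in $G_t$. Apply (1) to each, with $b=0$ and $c=c_s$. This gives the first term of (3).

*Embeddings with $\varphi(s)=t+1$.* Choose an embedding of $H_{s-1}$ in $G_t$. Then choose distinct labels in $[m]$ for the $b_s$ out-edges of $s$, in one of $m^{\underline{b_s}}$ ways. These choices give an embedding of $H_s$ exactly on the event $E$ that the edges of $t+1$ with those labels have the required endpoints.

The new vertex has weight $\alpha$ and $f_s(s)=a_s$, so it contributes the factor $\alpha^{\overline{a_s}}$. For $i<s$, the event $E$ specifies the colour $\varphi(i)$ exactly $f_{s-1}(i)-f_s(i)$ times. Hence (1), with $b=b_s$ and $c=c_{s-1}-b_s$, turns each exponent $f_s(i)$ into $f_{s-1}(i)$. This gives the second term of (3).

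### Step 3. Solving the recursion

Since $T_t=\theta t-2m$,
$$
p_s(t)=1+\frac{\gamma c_s}{t}+O(t^{-2}),\qquad
q_s(t)\sim\kappa_s t^{-b_s},\qquad
\kappa_s:=m^{\underline{b_s}}\alpha^{\overline{a_s}}\theta^{-b_s}.
$$
Here $\kappa_s>0$ because $b_s\le m$. Put $P_s(t)=\prod_{u=2}^{t-1}p_s(u)$, with $p_0=1$. Taking logarithms gives $P_s(t)\sim A_st^{\gamma c_s}$ for some $A_s\in(0,\infty)$.

Set $z_s=x_s/P_s$. As $c_0=c_k=0$, we have $z_0=1$ and $z_k=x_k$. Dividing (3) by $P_s(t+1)$ gives
$$
z_s(t+1)-z_s(t)=h_s(t)\,z_{s-1}(t),\qquad
h_s(t):=\frac{q_s(t)P_{s-1}(t)}{P_s(t+1)}\sim K_st^{\beta_s}, \tag{4}
$$
where $K_s=\kappa_sA_{s-1}/A_s>0$. The exponent is $\beta_s$ because $-b_s-\gamma(c_s-c_{s-1})=\beta_s$ by (2).

Let $M_s=\max(\lambda_0,\dots,\lambda_s)$, and let $r_s$ be the number of indices in $\{0,\dots,s\}$ attaining it. We prove by induction on $s$ that
$$
z_s(t)\sim C_s\,t^{M_s-\lambda_s}(\log t)^{r_s-1}\quad\text{for some }C_s\in(0,\infty). \tag{5}
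$$
For $s=0$ this holds with $C_0=1$. For $s\ge1$, put $d=M_{s-1}-\lambda_s$. Since $\beta_s=\lambda_{s-1}-\lambda_s-1$, equation (4) and the induction hypothesis give
$$
z_s(t+1)-z_s(t)\sim K_sC_{s-1}\,t^{d-1}(\log t)^{r_{s-1}-1}. \tag{6}
$$
Sum over $t$, comparing the sum with an integral.

- **If $d>0$,** then $z_s(t)\sim (K_sC_{s-1}/d)\,t^d(\log t)^{r_{s-1}-1}$. In this case $M_s=M_{s-1}$ and $r_s=r_{s-1}$.
- **If $d=0$,** then $z_s(t)\sim (K_sC_{s-1}/r_{s-1})(\log t)^{r_{s-1}}$. In this case $M_s=\lambda_s$ and $r_s=r_{s-1}+1$.
- **If $d<0$,** the increments are summable, nonnegative and eventually positive. Since $z_s(2)\ge0$, the sequence $z_s(t)$ has a finite positive limit. In this case $M_s=\lambda_s$ and $r_s=1$.

In each case (5) holds. Finally, $\lambda_k=0$, $M_k=\lambda$, $r_k=r$ and $z_k(t)=\sigma\,\mathbb E N_t(H)$. So (5) with $s=k$ is the theorem. $\blacksquare$

## 3. Consequences

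### Unordered subgraphs

Suppose that we count copies of a directed graph without prescribing the order of its vertices. Each copy, renumbered by age, is exactly one attainable graph $H$ on $[k]$. The total count is therefore a finite sum of counts $N_t(H)$.

If this sum is nonempty, its expectation is asymptotic to a positive constant times $t^{\lambda^*}(\log t)^{r^*-1}$, where $(\lambda^*,r^*)$ is the lexicographically largest pair $(\lambda,r)$ that occurs. This proves [5, Corollary 2.3], again with convergence. The same argument applies to undirected graphs.

### The constant

Let $j$ be the smallest index with $\lambda_j=\lambda$. By (5), the limit
$$
L=\lim_{t\to\infty}t^{-\gamma c_j}x_j(t)=A_jC_j
$$
is finite and positive. For $s>j$ we have $d=\lambda-\lambda_s\ge0$, so only the first two cases of the induction occur. The steps with $d=0$ divide successively by $1,2,\dots,r-1$. The ratios $A_{s-1}/A_s$ telescope, and $A_k=1$. Hence
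$$
C=\frac{L}{\sigma\,(r-1)!}\ \prod_{s=j+1}^k\frac{m^{\underline{b_s}}\,\alpha^{\overline{a_s}}}{\theta^{b_s}}
\ \prod_{\substack{j<s\le k\\ \lambda_s<\lambda}}\frac1{\lambda-\lambda_s}. \tag{7}
$$

If $j=0$, then $L=1$ and (7) is a closed formula. For $j\ge1$, define
$$
\rho_c(t)=\prod_{i=0}^{c-1}\frac{\Gamma(t-2\gamma+i/\theta)}{\Gamma(t-\gamma+i/\theta)}\sim t^{-\gamma c}.
$$
Then $p_s(t)=\rho_{c_s}(t)/\rho_{c_s}(t+1)$. Multiplying (3), with $s=j$, by $\rho_{c_j}(t+1)$ and summing expresses $L$ as a convergent series:
$$
L=\rho_{c_j}(2)\,x_j(2)+\sum_{t\ge2}\rho_{c_j}(t+1)\,q_j(t)\,x_{j-1}(t). \tag{8}
$$
Its terms are determined by (3) and the initial values
$$
x_1(2)=2\alpha^{\overline{a_1}},\qquad
x_2(2)=m^{\underline{b_2}}\,\alpha^{\overline{a_1-b_2}}\,\alpha^{\overline{a_2}},\qquad
x_s(2)=0\quad(s\ge3).
$$

### Triangles

Let $m\ge2$ and let $H$ be the triangle. Its in-degrees are $(2,1,0)$ and its out-degrees are $(0,1,2)$. Thus
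$$
(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=\Big(0,-\frac\delta\theta,-\frac\delta\theta,0\Big),\qquad
(\kappa_1,\kappa_2,\kappa_3)=\Big(\alpha(\alpha+1),\frac{m\alpha}{\theta},\frac{m(m-1)}{\theta^2}\Big).
$$
Formulas (7) and (8) give
$$
\mathbb E N_t(H)\sim
\begin{cases}
\dfrac{m^2(m-1)\alpha^2(\alpha+1)}{\theta\delta^2}\,\log t, & \delta>0,\\[3mm]
\dfrac{m(m^2-1)}{48}\,(\log t)^3, & \delta=0,\\[3mm]
\dfrac{m^2(m-1)\alpha^2(\alpha+1)}{\theta^2|\delta|}\Big(2\rho_2(2)+\displaystyle\sum_{v\ge3}\rho_2(v)\Big)\,t^{|\delta|/\theta}\log t, & \delta<0.
\end{cases}
$$
The first constant agrees with [4, Proposition 1], whose parameter $\beta$ corresponds to $\delta/m$. The second agrees with [2]. A series of the kind in the third case also appears in [3].

For $\delta\ne0$ these formulas correct the constant printed in Theorem 2.5 of the arXiv version of [5], which is $m^2(m-1)\alpha(\alpha+1)/(\theta\delta^2)$ for both signs of $\delta$. For $\delta>0$ a factor $\alpha$ is missing there. For $\delta<0$ the sum over the oldest vertex converges, so replacing it by an integral does not preserve the constant.

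## References

1. N. Berger, C. Borgs, J. T. Chayes and A. Saberi, *Asymptotic behavior and distributional limits of preferential attachment graphs*, Ann. Probab. 42 (2014), 1–40.
2. B. Bollobás and O. Riordan, *Mathematical results on scale-free random graphs*, in Handbook of Graphs and Networks, Wiley-VCH, 2003, 1–34.
3. P. S. Dey and G. Terlov, *Limiting distributions of triangle counts in linear preferential attachment models*, arXiv:2605.28776 (2026).
4. N. Eggemann and S. D. Noble, *The clustering coefficient of a scale-free random graph*, Discrete Appl. Math. 159 (2011), 953–965; arXiv:0804.3032.
5. A. Garavaglia and C. Stegehuis, *Subgraphs in preferential attachment models*, Adv. Appl. Probab. 51 (2019), 898–926; arXiv:1806.10406.
6. A. A. Ryabchenko and E. A. Samosvat, *On the number of subgraphs of the Barabási–Albert random graph*, Izv. Math. 76 (2012), 607–625.
7. S. D. Tilga, *Distribution of small subgraphs in Buckley–Osthus random graphs*, Izv. Math. 81 (2017), 391–443.

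Statement numbers for [3], [4] and [5] refer to the arXiv versions.
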